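\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\la}{\lambda}
\newcommand{\varep}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{{\sc Theorem}}
\newtheorem{lem}[thm]{{\sc Lemma}}
\newtheorem{prop}[thm]{{\sc Proposition}}
\numberwithin{equation}{section}

\newenvironment{Dem}{\par\smallskip\noindent{\sc Proof --}\ }{\hfill$\rhd$\par\medskip}

\title{A short proof of the sensitivity theorem for Smoluchowski equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bailleul proved that the solution $\mu_t^\la$ of Smoluchowski's coagulation equation is a $\mcC^1$ function of time and of the parameter $\la$ of the kernel, in a weighted total variation norm, and that a linear equation characterizes its derivative in $\la$. The kernel and its derivative are bounded by $\varphi(x)\varphi(y)$, with $\varphi$ sub-additive, and $\varphi^{4+\varep}$ is integrable at time $0$. We deduce this theorem from one Gronwall estimate, which shows that the difference quotients of $\mu^\la_t$ form a Cauchy family. The kernel is not approximated and no propagator is built. It is enough for the argument that $\varphi^2$ be integrable.
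\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{a) Smoluchowski equation.} Consider a well mixed population of clusters in which two clusters of masses $x$ and $y$ merge at a rate $K(x,y)=K(y,x)\geq 0$. Its state at time $t$ is a non-negative measure $\mu_t$ on $\RR_+^*=(0,\infty)$. Write $(f,\mu)$ for $\int f\,d\mu$, and associate to a symmetric function $F$ the symmetric bilinear operation on measures defined by
$$
\bigl(f,F(\mu,\nu)\bigr)=\int\{f\}(x,y)\,F(x,y)\,\mu(dx)\nu(dy),
$$
where $\{f\}(x,y)=f(x+y)-f(x)-f(y)$. In Smoluchowski's model the population evolves according to
\begin{equation}
\label{Smo}
\dot\mu_t=\tfrac12K(\mu_t,\mu_t).
\end{equation}

\medskip

\noindent\textbf{b) Sensitivity.} In applications the kernel $K=K^\la$ contains parameters $\la\in\RR^d$ that have to be fitted to measurements. Gradient methods call for the derivative $\sigma_t^\la=\partial_\la\mu_t^\la$ of the solution, known as the sensitivity. Formally, it satisfies
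\begin{equation}
\label{Sens}
\dot\sigma^\la_t=K^\la(\mu_t^\la,\sigma_t^\la)+\tfrac12\,\partial_\la K^\la(\mu_t^\la,\mu_t^\la).
\end{equation}
Bailleul \cite[Theorem 6]{Bailleul} showed, for a large class of unbounded kernels, that the sensitivity exists, is continuous, and is the only solution of \eqref{Sens}. The particle method of \cite{BMK} rests on this result. Our aim is to give a short and self-contained proof of it.

\medskip

\noindent\textbf{c) Strategy.} When $K$ is unbounded, the measure $K(\mu,\mu)$ has in general one moment fewer than $\mu$, so the theory of differential equations in Banach spaces does not apply to \eqref{Smo}. Two observations replace it. Below, $\|\cdot\|_p$ is the total variation norm with weight $\varphi^p$, where $\varphi$ is sub-additive and $K(x,y)\leq\varphi(x)\varphi(y)$.

\smallskip

\textbf{(i)} If $m_t\geq0$, a solution of $\dot\rho_t=K(m_t,\rho_t)+g_t$ started from $0$ is controlled by $g$ in the norm $\|\cdot\|_1$, with no loss of moment. This comes from the cancellation used in the classical uniqueness proofs for \eqref{Smo}.

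\smallskip

\textbf{(ii)} Set $\Delta=\mu^{\la+h}-\mu^\la$. All the quotients $\Delta/h$ solve an equation of this kind with \emph{the same} operator $K^\la(\mu_t^\la,\cdot)$; only the source $g$ depends on $h$. So the quotients converge as soon as the sources do. The one delicate term in the source is $K^\la(\Delta,\Delta)/2h$, and the loss of a moment affects only one of its two factors:
$$
\|K^\la(\Delta,\Delta)\|_1\leq4\,\|\Delta\|_1\,\|\Delta\|_2 .
$$
The first factor is $O(h)$ by (i). All we need of the second is that it tend to $0$, and a bound on the tails of $\mu^\la_t$ ensures this.

\smallskip

Equation \eqref{Sens} thus never has to be solved beforehand. Its solution appears as a locally uniform limit of continuous functions of $(t,\la)$, which also proves that it is continuous.

\medskip

\noindent\textbf{d) Organisation of the article.} Point (i) is the subject of section \ref{SectionLinear}. The main result, theorem \ref{Main}, is stated and proved in section \ref{SectionMain}. Section \ref{SectionComments} says what is borrowed from earlier works. The appendix serves only to lower the moment condition to its optimal order; it is not needed under the hypotheses of \cite{Bailleul}.

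\medskip

\noindent\textbf{Notations.} We fix a measurable function $\varphi:\RR_+^*\to[1,\infty)$ such that $\varphi(x+y)\leq\varphi(x)+\varphi(y)$, and a time $T>0$. Kernels are measurable and symmetric.

$\bullet$ For $p\geq0$, $\mcM_p$ is the Banach space of signed Borel measures $\nu$ on $\RR_+^*$ with $\|\nu\|_p:=(\varphi^p,|\nu|)<\infty$. This norm increases with $p$. It is the supremum of $(f,\nu)$ over the bounded measurable functions $f$ with $|f|\leq\varphi^p$.

$\bullet$ By an \emph{$\mcM_1$-valued solution} of an equation $\dot\rho_t=v_t$ we mean a family $(\rho_t)_{0\leq t\leq T}$ in $\mcM_1$ with $\int_0^T\|\rho_t\|_1\,dt<\infty$, such that
$$
(f,\rho_t)=(f,\rho_0)+\int_0^t(f,v_s)\,ds
$$
for all $t\leq T$ and all bounded measurable $f$. No continuity is assumed.\footnote{The integrability of $\|\rho_t\|_1$ is what guarantees that the time integral in the weak form of \eqref{Sens} converges. It is left implicit in \cite{Bailleul}. Every bounded path in $\mcM_1$, and so every continuous one, satisfies it.}

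\section{An estimate for the linearized equation}
\label{SectionLinear}

\subsection{Bilinear bounds}

Let $F$ be a kernel with $|F(x,y)|\leq\varphi(x)\varphi(y)$. We have $|\{f\}|\leq3$ if $|f|\leq1$, and $|\{f\}(x,y)|\leq2\bigl(\varphi(x)+\varphi(y)\bigr)$ if $|f|\leq\varphi$. Hence
\begin{equation}
\label{Bil0}
\|F(\mu,\nu)\|_0\leq3\,\|\mu\|_1\|\nu\|_1
\end{equation}
and
\begin{equation}
\label{Bil1}
\begin{split}
\|F(\mu,\nu)\|_1&\leq2\int\bigl(\varphi(x)+\varphi(y)\bigr)\,|F(x,y)|\,|\mu|(dx)|\nu|(dy)\\
&\leq2\bigl(\|\mu\|_2\|\nu\|_1+\|\mu\|_1\|\nu\|_2\bigr).
\end{split}
\end{equation}

\subsection{The estimate}

\begin{prop}
\label{Linear}
Let $0\leq K(x,y)\leq\varphi(x)\varphi(y)$, and let $m,g:[0,T]\to\mcM_1$ be continuous paths, with $m_t\geq0$ and $\|m_t\|_2\leq C$. Every $\mcM_1$-valued solution of
$$
\dot\rho_t=K(m_t,\rho_t)+g_t,\qquad\rho_0=0,
$$
satisfies
$$
\sup_{t\leq T}\|\rho_t\|_1\leq A\,\sup_{t\leq T}\|g_t\|_1,\qquad A:=Te^{2CT}.
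$$
\end{prop}

\begin{Dem}
Set $v_t=K(m_t,\rho_t)+g_t$. We first check that $v$ is a strong derivative of $\rho$. By \eqref{Bil0} the function $\|v_t\|_0$ is integrable, so $\rho$ is absolutely continuous in $\mcM_0$. The paths $\mathbf{1}_{\varphi\leq n}\,\rho_t$ are then continuous in $\mcM_1$, and they converge to $\rho_t$ in $\mcM_1$ for each $t$. By \eqref{Bil0} again, $v$ is a pointwise limit of continuous paths in $\mcM_0$, so it is Bochner integrable. Thus $\rho_t=\int_0^tv_s\,ds$ in $\mcM_0$, and Lebesgue's differentiation theorem shows that $\rho$ has derivative $v_t$ in $\mcM_0$ for almost all $t$.

The weight $w=\min(\varphi,n)$ is bounded and sub-additive. As it is bounded, $u(t)=(w,|\rho_t|)$ is absolutely continuous. Fix a time $t\in(0,T)$ at which $u$ is differentiable and $\rho$ has derivative $v_t$, and write $\rho_t=\xi\,|\rho_t|$ with $\xi:\RR_+^*\to\{\pm1\}$ measurable. The function $s\mapsto u(s)-(\xi w,\rho_s)$ is non-negative and vanishes at $s=t$. Its derivative at $t$ is therefore zero, that is,
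$$
u'(t)=(\xi w,v_t)=\int\xi(y)\,\{\xi w\}(x,y)\,K(x,y)\,m_t(dx)|\rho_t|(dy)+(\xi w,g_t).
$$
Since $\xi(y)^2=1$ and $w$ is sub-additive,
\begin{equation}
\label{Cancel}
\xi(y)\,\{\xi w\}(x,y)\leq w(x+y)+w(x)-w(y)\leq2w(x)\leq2\varphi(x).
\end{equation}
It follows that $u'(t)\leq2C\|\rho_t\|_1+\|g_t\|_1$ for almost all $t$. Integrating and letting $n\to\infty$, we get by monotone convergence
$$
\|\rho_t\|_1\leq2C\int_0^t\|\rho_s\|_1\,ds+T\sup_{s\leq T}\|g_s\|_1 ,
$$
and Gronwall's lemma gives the result.
\end{Dem}

\section{From the linear estimate to the sensitivity}
\label{SectionMain}

Let $\mcU$ be an open subset of $\RR^d$. We give $\RR^d$ the norm $|\la|=\sum_i|\la_i|$ and write $\partial_i$ for $\partial/\partial\la_i$. Let $(K^\la)_{\la\in\mcU}$ be kernels such that $\la\mapsto K^\la(x,y)$ is $\mcC^1$ for each $(x,y)$, with
\begin{equation}
\label{HypK}
0\leq K^\la(x,y)\leq\varphi(x)\varphi(y),\qquad|\partial_iK^\la(x,y)|\leq\varphi(x)\varphi(y).
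\end{equation}
Let $(\mu_t^\la)_{0\leq t\leq T}$ be a non-negative solution of \eqref{Smo} with kernel $K^\la$, started from a measure $\mu_0$ that does not depend on $\la$. The time $T$ is any time for which there is a constant $C$ with
\begin{equation}
\label{HypM}
\|\mu_t^\la\|_2\leq C\qquad\text{for all }(t,\la)\in[0,T]\times\mcU .
\end{equation}

This covers the setting of \cite{Bailleul}.\footnote{The absolute value in \eqref{HypK} is not printed in condition (3.2) of \cite{Bailleul}. It is used in the proof there, and appears in the restatement \cite[Theorem 2.1]{BMK}.} There $(\varphi^{4+\varep},\mu_0)$ is finite, and $T$ is chosen so that
\begin{equation}
\label{HypB}
\|\mu_t^\la\|_{4+\varep}\leq C\qquad\text{for all }(t,\la)\in[0,T]\times\mcU,
\end{equation}
which implies \eqref{HypM}. As in that article, we take the solutions as given. They are supplied by Norris \cite[Theorem 2.1 and its proof]{Norris}: if $\varphi$ is continuous and sub-linear and $T_0=(\varphi^2,\mu_0)^{-1}>0$, then \eqref{Smo} has a unique solution on $[0,T_0)$, and $\|\mu^\la_t\|_2\leq(T_0-t)^{-1}$. Every $T<T_0$ is then admissible.

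\begin{thm}[Sensitivity theorem]
\label{Main}
Under conditions \eqref{HypK} and \eqref{HypM}, the map $(t,\la)\mapsto\mu_t^\la$ is of class $\mcC^1$ from $[0,T]\times\mcU$ to $(\mcM_1,\|\cdot\|_1)$. For each $i$, the derivative $\sigma_t^\la=\partial_i\mu_t^\la$ starts from $\sigma_0^\la=0$ and satisfies
\begin{equation}
\label{WeakSens}
\begin{split}
(f,\sigma_t^\la)={}&\int_0^t\!\!\int\{f\}(x,y)\,K^\la(x,y)\,\mu_s^\la(dx)\sigma_s^\la(dy)\,ds\\
&+\frac12\int_0^t\!\!\int\{f\}(x,y)\,\partial_iK^\la(x,y)\,\mu_s^\la(dx)\mu_s^\la(dy)\,ds
\end{split}
\end{equation}
for every bounded measurable $f$. This equation has no other $\mcM_1$-valued solution.
\end{thm}

\noindent We show in turn that
\begin{enumerate}
\item $\mu_t^\la$ is continuous in $\mcM_2$ and has a continuous time derivative in $\mcM_1$;
\item its difference quotients in $\la$ converge in $\mcM_1$, locally uniformly in $(t,\la)$;
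\item their limit is the only solution of \eqref{WeakSens}.
\end{enumerate}
The first point uses the following bound on the tails:
\begin{equation}
\label{Tail}
\eta(R):=\sup_{t,\la}\,\bigl(\varphi^2\mathbf{1}_{\varphi>R},\mu_t^\la\bigr)\longrightarrow0\qquad\text{as }R\to\infty.
\end{equation}
Under Bailleul's hypothesis \eqref{HypB} this is immediate, as $\eta(R)\leq CR^{-2-\varep}$. The appendix shows that it also follows from \eqref{HypM} alone.

\subsection{Continuity of $\mu_t^\la$ in $(\mcM_2,\|\cdot\|_2)$}

Equation \eqref{Smo} and the bound \eqref{Bil1} give
\begin{equation}
\label{LipT}
\|\mu_t^\la-\mu_s^\la\|_1\leq2C^2\,|t-s|.
\end{equation}
Separating the sets $\{\varphi\leq R\}$ and $\{\varphi>R\}$, we also have, for $a,b\in\mcU$ and any $R>0$,
\begin{equation}
\label{Upgrade}
\|\mu_t^b-\mu_s^a\|_2\leq R\,\|\mu_t^b-\mu_s^a\|_1+2\eta(R).
\end{equation}
In view of \eqref{Tail}, continuity in $\mcM_1$ thus implies continuity in $\mcM_2$. In particular each path $t\mapsto\mu_t^\la$ is continuous in $\mcM_2$.

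Let now $a$ and $b$ lie in a ball contained in $\mcU$. By bilinearity and symmetry, $\Delta_t=\mu_t^b-\mu_t^a$ solves
\begin{equation}
\label{Difference}
\dot\Delta_t=K^a\Bigl(\frac{\mu_t^a+\mu_t^b}{2},\Delta_t\Bigr)+\frac12\,(K^b-K^a)(\mu_t^b,\mu_t^b),\qquad\Delta_0=0.
\end{equation}
We have $|K^b-K^a|(x,y)\leq|b-a|\,\varphi(x)\varphi(y)$. By \eqref{Bil1}, the last term of \eqref{Difference} is then a continuous path in $\mcM_1$ of norm at most $2C^2|b-a|$, and proposition \ref{Linear} gives
\begin{equation}
\label{LipLa}
\|\mu_t^b-\mu_t^a\|_1\leq L\,|b-a|,\qquad L:=2C^2A.
\end{equation}
By \eqref{LipT}, \eqref{LipLa} and \eqref{Upgrade}, \emph{the map $(t,\la)\mapsto\mu_t^\la$ is continuous with values in $\mcM_2$.}

Next, let $F^a$ stand for $K^a$ or $\partial_iK^a$. The map $(a,\nu)\mapsto F^a(\nu,\nu)$ is continuous from $\mcU\times\mcM_2$ to $\mcM_1$. Indeed,
$$
F^b(\nu',\nu')-F^a(\nu,\nu)=F^b(\nu'+\nu,\nu'-\nu)+(F^b-F^a)(\nu,\nu).
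$$
As $(b,\nu')\to(a,\nu)$, the first term tends to $0$ by the second line of \eqref{Bil1}, and the second term does by dominated convergence in the first line of \eqref{Bil1}.

Consequently $\frac12K^\la(\mu_t^\la,\mu_t^\la)$ is a continuous $\mcM_1$-valued function of $(t,\la)$. By \eqref{Smo} its integral over $[0,t]$ is $\mu_t^\la-\mu_0$, so it is the derivative $\partial_t\mu_t^\la$ in $\mcM_1$. This proves point (1). We have also shown that
$$
G_t(a,b):=\tfrac12\,\partial_iK^a(\mu_t^b,\mu_t^b)\in\mcM_1
$$
is a continuous function of $(t,a,b)$.

\subsection{Convergence of the difference quotients in $(\mcM_1,\|\cdot\|_1)$}

Let $e$ be the $i$-th basis vector of $\RR^d$ and $B\subset\mcU$ a closed ball. Take $h\neq0$ small enough for $B+he$ to stay in a fixed, slightly larger, closed ball of $\mcU$. For $(t,\la)\in[0,T]\times B$, set
$$
\Delta_t=\mu_t^{\la+he}-\mu_t^\la,\qquad D^h_t=\frac{\Delta_t}{h}.
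$$
Use \eqref{Difference} with $a=\la$ and $b=\la+he$, and write $\frac12(\mu_t^a+\mu_t^b)=\mu_t^\la+\frac12\Delta_t$. After division by $h$ this reads
\begin{equation}
\label{Quotient}
\dot D_t^h=K^\la(\mu_t^\la,D_t^h)+g_t^h,\qquad D_0^h=0,
\end{equation}
where $g^h$ is the continuous path in $\mcM_1$ given by
$$
g_t^h=\frac1{2h}K^\la(\Delta_t,\Delta_t)+\int_0^1G_t(\la+rhe,\la+he)\,dr.
$$
By \eqref{Bil1} and \eqref{LipLa},
$$
\Bigl\|\frac1{2h}K^\la(\Delta_t,\Delta_t)\Bigr\|_1\leq\frac2{|h|}\,\|\Delta_t\|_1\|\Delta_t\|_2\leq2L\,\|\Delta_t\|_2 .
$$
The $\mcM_2$-valued map $\mu$ and the $\mcM_1$-valued map $G$ are uniformly continuous on compact sets. Hence $g_t^h\to G_t(\la,\la)$ in $\mcM_1$ as $h\to0$, uniformly on $[0,T]\times B$.

The operator in \eqref{Quotient} does not depend on $h$. Proposition \ref{Linear} therefore applies to $D^h-D^{h'}$, and gives for each $\la\in B$
$$
\sup_{t\leq T}\|D_t^h-D_t^{h'}\|_1\leq A\,\sup_{t\leq T}\|g_t^h-g_t^{h'}\|_1 .
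$$
So $D^h$, seen as a function of $(t,\la)$, is Cauchy as $h\to0$ in the Banach space $\mcC\bigl([0,T]\times B,\mcM_1\bigr)$. In other words, $\sigma_t^\la=\partial_i\mu_t^\la$ exists in $\mcM_1$ and is continuous on $[0,T]\times B$. This is point (2). Since $B$ and $i$ are arbitrary, all the partial derivatives of $(t,\la)\mapsto\mu_t^\la$ exist and are continuous, and this map is $\mcC^1$.

\subsection{The sensitivity equation}

By \eqref{Bil0}, $K^\la(\mu_t^\la,D_t^h)$ converges to $K^\la(\mu_t^\la,\sigma_t^\la)$ in $\mcM_0$, uniformly in $t$. Letting $h\to0$ in the integrated form of \eqref{Quotient} gives \eqref{WeakSens}. The difference $\rho$ of two $\mcM_1$-valued solutions of \eqref{WeakSens} satisfies $\dot\rho_t=K^\la(\mu_t^\la,\rho_t)$ and $\rho_0=0$, so it vanishes by proposition \ref{Linear} with $g=0$. Theorem \ref{Main} is proved.\hfill$\rhd$

\section{Comments}
\label{SectionComments}

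\subsection{Related works}

Under \eqref{HypB}, and for kernels that are $\mcC^2$ in $\la$, theorem \ref{Main} is due to Bailleul \cite{Bailleul}; his is the only earlier proof we know of. It adapts Kolokoltsov's study \cite[Section 4]{Kolokoltsov} of derivatives with respect to the initial measure. Bounded kernels are treated first, and their sensitivity is expressed through the propagator of a dual equation on functions. The general case then requires three limits along a sequence of truncated kernels: for the solutions, for the propagators and for the sensitivities. These rely on two existence theorems for propagators with unbounded generators, and on a lemma of Kolokoltsov that selects the sign of a path of measures as a measurable function of $(t,x)$. None of these steps is needed above. On the other hand, that route also yields a representation formula for $\sigma_t^\la$, which is not part of the theorem and which we do not derive.

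The ingredients of proposition \ref{Linear} are known. Inequality \eqref{Cancel} is the usual tool for proving uniqueness for coagulation equations in weighted $L^1$ spaces; see Hammond and Rezakhanlou \cite[Theorem 5.1]{HR} and Lauren\c{c}ot's survey \cite{Laurencot}. Versions of it for measures are used in \cite{Kolokoltsov}, in \cite{Bailleul} for the convergence of the truncated solutions, and by Throm \cite{Throm}, who also works with truncated sub-additive weights. Differentiating a norm by freezing a norming functional at a single time is a device of Kato \cite[Lemma 1.3]{Kato}; it is what spares us Kolokoltsov's lemma. A bound of the type \eqref{LipLa} is proved by Ca\~nizo and Throm \cite[Lemma 2.15]{CT} for bounded perturbations of the constant kernel. More recently, Baudelet and Catellier \cite{BC} used weighted total variation estimates on the linearized equation to differentiate the flow with respect to its initial measure, for the kernels $x^{-\alpha}+y^{-\alpha}$.

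What the present article adds is the argument of section \ref{SectionMain}: this one estimate, with the single weight $\varphi$, is enough for the existence, the continuity and the uniqueness of the sensitivity.

\subsection{The moment condition}

The exponent $2$ in \eqref{HypM} cannot be lowered. Take $\varphi(x)=1+x$, $K(x,y)=xy$, and a non-zero measure $\mu_0\geq0$ in $\mcM_1$ carried by the odd integers. If a solution is $\mcC^1$ in $\mcM_1$ on $[0,T]$, then by \eqref{Bil0} its derivative at time $0$ is $\frac12K(\mu_0,\mu_0)$. The restriction of this measure to the odd integers is $-\bigl(\int y\,\mu_0(dy)\bigr)\,x\,\mu_0(dx)$, which belongs to $\mcM_1$ only if $(\varphi^2,\mu_0)<\infty$.

\section{Appendix on tails}

We deduce here \eqref{Tail} from \eqref{HypK} and \eqref{HypM}. For $R>0$, set $\psi_R=\varphi^3/(\varphi+R)$. This explicit weight plays the role usually given to a de la Vall\'ee Poussin function, as in \cite{Laurencot}. We have
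$$
\tfrac12\,\varphi^2\mathbf{1}_{\varphi>R}\leq\psi_R\leq\varphi^2,
$$
and $(\psi_R,\mu_0)\to0$ as $R\to\infty$, by dominated convergence. So \eqref{Tail} is a consequence of the next lemma.

\begin{lem}
For all $(t,\la)\in[0,T]\times\mcU$, one has $(\psi_R,\mu_t^\la)\leq e^{4CT}(\psi_R,\mu_0)$.
\end{lem}

\begin{Dem}
For $z\geq0$, set $\chi(z)=z/(z+R)$, $\theta(z)=z\chi(z)$ and $\theta_n=\min(\theta,n)$. The function $\chi$ is increasing and sub-additive, and $0\leq\theta'\leq2\chi$. So, for $p,q\geq0$,
$$
\theta_n(p+q)-\theta_n(p)\leq\theta(p+q)-\theta(p)\leq2q\bigl(\chi(p)+\chi(q)\bigr).
$$
Let $f_n=\varphi\,\theta_n(\varphi)$, and take $p=\varphi(x)$ and $q=\varphi(y)$. As $z\theta_n(z)$ is increasing and $\varphi(x+y)\leq p+q$,
\begin{equation*}
\begin{split}
\{f_n\}(x,y)&\leq p\bigl(\theta_n(p+q)-\theta_n(p)\bigr)+q\bigl(\theta_n(p+q)-\theta_n(q)\bigr)\\
&\leq4pq\bigl(\chi(p)+\chi(q)\bigr).
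\end{split}
\end{equation*}
Since $0\leq f_n\leq n\varphi$, the function $f_n$ may be used as a test function in \eqref{Smo}: apply the equation to $\min(f_n,k)$ and let $k\to\infty$, the convergence being dominated thanks to \eqref{HypM}. With $0\leq K^\la(x,y)\leq pq$ and $\psi_R=\varphi^2\chi(\varphi)$, we obtain
$$
(f_n,\mu_t^\la)\leq(f_n,\mu_0)+4C\int_0^t(\psi_R,\mu_s^\la)\,ds .
$$
The functions $f_n$ increase to $\psi_R$, and $(\psi_R,\mu_s^\la)\leq C$. It remains to let $n\to\infty$ and to apply Gronwall's lemma.
\end{Dem}

\end{document}
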